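# Finite-volume negatively curved metrics on convex cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every convex cocompact hyperbolic manifold whose convex core has nonempty interior admits a complete, finite-volume metric with negative curvature operator. This applies to open handlebodies of genus at least two in every dimension, and to $\Sigma\times\mathbb R^k$ for every closed orientable hyperbolic surface $\Sigma$ and every $k$. In odd dimensions these examples can be chosen without parabolic deck transformations. We also determine which compact orientable 3-manifolds with boundary have a complete, finite-volume metric with $K\le-1$ on their interior.

## 1. Introduction

### Previous results

Nguyễn Phan [NP] studied complete, finite-volume manifolds with $K<0$ and no lower curvature bound. For tame manifolds, her main constructions are the following.

1. Cutting a closed hyperbolic manifold along a totally geodesic hypersurface gives such a manifold, with hyperbolic cusp cross sections [NP, Theorem 6].
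2. If $\Sigma$ is a closed surface of genus at least two, then $\Sigma\times\mathbb R$ has such a metric, with $K\le-1$ and no parabolic deck transformations [NP, Theorems 9 and 10].

The second construction, based on an idea of Hamenstädt, works for any infinite cyclic cover of a closed negatively curved $n$-manifold. Both constructions give fundamental groups of cohomological dimension at least $n-1$. The paper leaves open Avramidi's question whether a handlebody has such a metric. It also asks which manifolds are cusp cross sections [NP, Problem 5].

Ontaneda [On], Belegradek [Be1] and Fujiwara–Shioya [FS] have since realized many aspherical cross sections; see also the survey [Be2]. When $-1<K<0$ there are strong obstructions. In dimension four, the fundamental group cannot be a 3-manifold group [ANW]. The cross sections must be aspherical if $n\le5$ or if the fundamental group contains no $\mathbb Z^3$ [AN].

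### New results

The *convex core* of a complete hyperbolic manifold $\mathbb H^n/\Gamma$ is the quotient by $\Gamma$ of the convex hull of its limit set.

**Theorem A.** *Let $M$ be a complete hyperbolic $n$-manifold, $n\ge2$, whose convex core has nonempty interior, finite volume and compact boundary. Then $M$ admits a smooth, complete, finite-volume metric with negative definite curvature operator, and hence with $K<0$.*

*More precisely, the interior of the core is diffeomorphic to $M$. For each $\varepsilon>0$ it carries such a metric that equals the hyperbolic metric outside the $\varepsilon$-neighbourhood of the boundary.*

Construction 1 is the case of a compact core with totally geodesic boundary. Theorem A makes no assumption on how the boundary is bent.

**Corollary B.** *The following manifolds admit complete, finite-volume metrics with negative curvature operator.*

1. *The open orientable $n$-dimensional handlebody of any genus at least two, for every $n\ge3$.*
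2. *$N\times\mathbb R^k$ for every $k\ge1$, where $N$ is a closed orientable hyperbolic manifold containing a closed, embedded, two-sided, nonseparating totally geodesic hypersurface. This includes all closed orientable surfaces of genus at least two.*

*Moreover, for $n\ge3$, any connected sum of two or more closed $(n-1)$-manifolds, each flat, hyperbolic or $S^1\times S^{n-2}$, is a cusp cross section of a tame manifold with such a metric.*

Here a handlebody is a ball with 1-handles attached. Thus the free group of rank two is the fundamental group of a finite-volume negatively curved manifold in every dimension. The obstructions quoted above all fail without the lower curvature bound.

**Theorem C.** *Let $n\ge3$ be odd. Let $M$ be an $n$-dimensional handlebody as above, or $\Sigma\times\mathbb R^{n-2}$ with $\Sigma$ closed and orientable of genus at least two. The metric in Corollary B can be chosen so that every nontrivial deck transformation has an axis. For handlebodies, the resulting universal cover is not a visibility manifold.*

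The last sentence gives a negative answer to [NP, Question 14], which asks whether visibility follows when all parabolics have translation length zero.

**Theorem D.** *For a compact, connected, orientable 3-manifold $W$ with nonempty boundary, the following are equivalent.*

* (a) *$\operatorname{int}W$ has a complete, finite-volume metric with $K<0$.*
* (b) *$\operatorname{int}W$ has a complete, finite-volume metric with $K\le-1$.*
* (c) *$W$ is irreducible, $\pi_1W$ is not virtually abelian, and every $\mathbb Z^2$ in $\pi_1W$ is conjugate into the fundamental group of a boundary torus.*

*If these hold and $\partial W$ contains no torus, the metric in (b) can be chosen without parabolic deck transformations.*

To my knowledge these results are new, apart from the special cases in [NP] listed above. I do not obtain $K\le-1$ for these examples when $n\ge4$, nor Theorem C in even dimensions.

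To prove Theorem A, we realize the universal cover as a convex spacelike hypersurface of Minkowski space whose Gauss image is the interior of the convex hull. Such hypersurfaces and their support functions are classical tools [CDM, Bon]. Our support function is built from a variant of the Koszul–Vinberg characteristic function of a cone. The main point is the volume estimate, which uses the fact that all extreme points of the convex hull lie at infinity.

## 2. Proof of Theorem A

Give $\mathbb R^{n,1}$ the form $\langle x,y\rangle=-x_0y_0+\sum_{i\ge1}x_iy_i$, and let $(\mathbb H^n,g)$ be the upper unit hyperboloid. In this section, gradients and Hessians refer to $g$.

Write $M=\mathbb H^n/\Gamma$. Let $\Lambda$ be the limit set, $C$ its closed convex hull in $\mathbb H^n$, and $U=\operatorname{int}C$. If $C=\mathbb H^n$ there is nothing to prove. Otherwise put $r(x)=d_g(x,\partial C)$ for $x\in U$. The notation $A\lesssim B$ means $A\le cB$ with $c$ independent of the point.

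### 2.1. A support function

For a unit spacelike vector $v$, set $\ell_v(x)=\langle x,v\rangle$. Then $\operatorname{Hess}\ell_v=\ell_v\,g$. Given $x\in\mathbb H^n$, write
$$v=-(\sinh s)\,x+(\cosh s)\,\omega,$$
where $s\in\mathbb R$ and $\omega$ is a unit tangent vector at $x$. Then
$$\ell_v(x)=\sinh s,\qquad \nabla\ell_v(x)=(\cosh s)\,\omega,$$
and $s$ is the signed distance from $x$ to the hyperplane $\{\ell_v=0\}$. The Lorentz-invariant measure on unit spacelike vectors is $dv=\cosh^{n-1}s\,ds\,d\omega$.

Let $D$ be the set of $v$ with $\ell_v\ge0$ on $C$. Put $p=2n^2$ and define $\Gamma$-invariant functions on $U$ by
$$F(x)=\int_D\ell_v(x)^{-p}\,dv,\qquad w=F^{-1/p}.$$

**Lemma 1.** *The function $w$ is smooth and positive, and $wg-\operatorname{Hess}w$ is positive definite. On each set $\{r\ge\varepsilon\}$ it has a positive lower bound. Where $r\le1/10$,*
$$r^{1-1/p}\lesssim w\lesssim r^{1-n/p},\qquad |\nabla w|\lesssim r^{-n/p}.\tag{1}$$

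*Proof.* Every $v\in D$ has $s\ge r(x)$, so
$$F(x)\lesssim\int_{r(x)}^\infty\sinh^{-p}s\,\cosh^{n-1}s\,ds.$$
Thus $F$ is finite, is bounded on $\{r\ge\varepsilon\}$, and satisfies $F\lesssim r^{1-p}$ for $r\le1/10$.

We also have $|\nabla\log\ell_v|\le\coth r$. Together with $\operatorname{Hess}\ell_v=\ell_vg$, this bounds each derivative of $\ell_v^{-p}$ near $x$ by a constant multiple of $\ell_v(x)^{-p}$. So we may differentiate under the integral sign.

Suppose $r=r(x)\le1/10$. A support hyperplane at a nearest point of $\partial C$ has coordinates $(r,\omega_0)$. In the Klein ball centred at $x$, the half-space $\{\ell_v\ge0\}$ is $\{y:\tanh s+\omega\cdot y\ge0\}$. Hence $v\in D$ whenever
$$\tanh s\ge\tanh r+|\omega-\omega_0|.$$
This holds for $3r\le s\le4r$ and $|\omega-\omega_0|\le r$. Therefore $D$ has nonempty interior, $F>0$, and $F\gtrsim r^{n-p}$. This proves the bounds on $w$.

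Let $\mathbf E$ denote expectation for the probability measure $F(x)^{-1}\ell_v(x)^{-p}dv$ on $D$, and put $\theta_v=d\log\ell_v\in T_x^*U$. Differentiation gives
$$dF=-pF\,\mathbf E\theta,\qquad \operatorname{Hess}F=F\big(p(p+1)\mathbf E(\theta\otimes\theta)-pg\big).$$
Consequently $dw=w\,\mathbf E\theta$, so $|\nabla w|\le w\coth r$, which completes (1). Also
$$wg-\operatorname{Hess}w=(p+1)\,w\,\big(\mathbf E(\theta\otimes\theta)-\mathbf E\theta\otimes\mathbf E\theta\big).$$
As $v$ ranges over the interior of $D$, the covectors $\theta_v=(\coth s)\,\omega$ fill an open set. Their covariance is therefore positive definite. ∎

Choose $\delta>0$ with $w\ge2\delta$ on $\{r\ge\varepsilon\}$. Choose a smooth, concave, nondecreasing function $\eta:[0,\infty)\to[0,1]$ with $\eta(t)=t/\delta$ near $0$ and $\eta(t)=1$ for $t\ge2\delta$. Set
$$u=\eta(w),\qquad B=ug-\operatorname{Hess}u.$$
Then
$$B=(\eta-w\eta')\,g+\eta'\,(wg-\operatorname{Hess}w)-\eta''\,dw\otimes dw.$$
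All three terms are nonnegative. The coefficients of the first two cannot both vanish, because $\eta(w)>0$. So $B$ is positive definite.

Furthermore $0<u\le1$, the function $u$ satisfies (1) for small $r$, and $B=g$ where $r\ge\varepsilon$. Regard $B$ as a self-adjoint endomorphism and define the $\Gamma$-invariant metric
$$h(X,Y)=g(BX,BY).$$

### 2.2. Curvature

Define the equivariant map
$$\Phi:U\to\mathbb R^{n,1},\qquad \Phi(x)=u(x)\,x-\nabla u(x).$$
The ambient derivative of a tangent field $Y$ in the direction $X$ is $\nabla_XY+g(X,Y)x$. Hence $d\Phi(X)=BX$.

So $\Phi$ is a spacelike immersion with induced metric $h$, unit timelike normal $x$, and shape operator $B^{-1}$. Let $b_i>0$ be the eigenvalues of $B$. By the Gauss equation in Minkowski space, the curvature operator of $h$ has eigenvalues
$$-\frac1{b_ib_j}<0\qquad(i<j).$$

We record a support inequality. Along a unit-speed $g$-geodesic in $U$ we have $u''\le u$, and so
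$$u(t)-u(0)\cosh t-u'(0)\sinh t=\int_0^t\sinh(t-s)\,(u''-u)(s)\,ds\le0.$$
Equivalently,
$$u(y)\le-\langle\Phi(x),y\rangle\qquad(x,y\in U).\tag{2}$$

### 2.3. Completeness

We claim that $|\nabla u|\to\infty$ uniformly as $r\to0$. Suppose instead that $r(x_j)\to0$ and $|\nabla u(x_j)|\le L$. Since $\partial C/\Gamma$ is compact, we may assume $x_j\to z\in\partial C$. As $u(x_j)\to0$, inequality (2) gives
$$u(y)\le L\sinh d_g(z,y)\qquad(y\in U).$$
The set $C$ contains the cone from $z$ over a ball in $U$. As $y\to z$ along the axis of this cone, $r(y)\gtrsim d_g(z,y)$. Then (1) gives $u(y)\gtrsim d_g(z,y)^{1-1/p}$, a contradiction.

Now put
$$\psi=\sqrt{2+\langle\Phi,\Phi\rangle}=\sqrt{2+|\nabla u|^2-u^2}\ \ge\ |\nabla u|.$$
We have $\psi\,d\psi(X)=\langle\Phi,BX\rangle=-g(\nabla u,BX)$. Thus $\psi$ is 1-Lipschitz for $h$.

By the claim, a path of finite $h$-length stays in some set $\{r\ge r_0\}$ with $r_0>0$. This set is closed in $\mathbb H^n$. On it $g$ and $h$ are uniformly equivalent, because $\{r_0\le r\le\varepsilon\}/\Gamma$ is compact. The path therefore has finite $g$-length and converges in $U$. So $h$ is complete.

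### 2.4. Finite volume

The next lemma is a quantitative form of Aleksandrov's observation that almost every linear function has a unique maximum point on a given compact set.

**Lemma 2.** *Let $\Lambda\subset S^{n-1}\subset\mathbb R^n$ be compact and nonempty, and let $H(q)=\max_{\zeta\in\Lambda}q\cdot\zeta$. For $a,L>0$, let $A$ be the set of $q\in[-L,L]^n$ for which some $y\in\operatorname{conv}\Lambda$ satisfies*
$$|y|\le\tfrac12,\qquad H(q)\le q\cdot y+a.$$
*Then $A$ has Lebesgue measure at most $32n^2a(2L)^{n-1}$.*

*Proof.* Put $t=4\sqrt n\,a$ and
$$\Delta_i(q)=H(q+te_i)+H(q-te_i)-2H(q).$$
Since $H$ is convex, $\Delta_i\ge0$.

Let $q\in A$, with $y$ as in the statement, and choose $\zeta\in\Lambda$ with $H(q)=q\cdot\zeta$. Since $|\zeta-y|\ge1/2$, some vector $\xi=\pm te_i$ satisfies $\xi\cdot(\zeta-y)\ge2a$. Now
$$H(q+\xi)\ge H(q)+\xi\cdot\zeta,\qquad H(q-\xi)\ge(q-\xi)\cdot y\ge H(q)-a-\xi\cdot y.$$
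Adding these gives $\Delta_i(q)\ge a$.

For a convex 1-Lipschitz function $f$ on $\mathbb R$,
$$\int_{\mathbb R}\big(f(s+t)+f(s-t)-2f(s)\big)\,ds=t^2\big(f'(+\infty)-f'(-\infty)\big)\le2t^2.$$
So $\{\Delta_i\ge a\}$ meets each line parallel to $e_i$ in measure at most $2t^2/a=32na$. Apply Fubini's theorem and sum over $i$. ∎

Write $\Phi=(\Phi_0,P)\in\mathbb R\times\mathbb R^n$. Since $h=|dP|^2-d\Phi_0^2$, the map $P:(U,h)\to\mathbb R^n$ is a local diffeomorphism that does not decrease lengths. Its domain is complete, so it is a covering map and hence a diffeomorphism. Thus, for Borel sets $E\subset U$,
$$\operatorname{vol}_h(E)\le\operatorname{Leb}(P(E)).\tag{3}$$

Use Klein coordinates $x=(1,y)/\sqrt{1-|y|^2}$. In them $\Lambda\subset S^{n-1}$, and $U$ is the interior of $\operatorname{conv}\Lambda$. By (2) and continuity, $\Phi_0(x)-P(x)\cdot\zeta\ge0$ for all $\zeta\in\Lambda$. Combining this with $\langle\Phi(x),x\rangle=-u(x)$ gives
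$$H(P(x))\le\Phi_0(x)=P(x)\cdot y+u(x)\sqrt{1-|y|^2}.\tag{4}$$

For large $j$, let
$$E_j=\{x\in U:\ |y|\le\tfrac12,\ \ 2^{-j-1}<r(x)\le2^{-j}\}.$$
On $E_j$, estimate (1) gives
$$u\lesssim2^{-j(1-n/p)},\qquad |P|\lesssim u+|\nabla u|\lesssim2^{jn/p}.$$
By (3), (4) and Lemma 2,
$$\operatorname{vol}_h(E_j)\lesssim2^{-j(1-n/p)}\,2^{jn(n-1)/p}=2^{-j(1-n^2/p)}=2^{-j/2}.$$
This is summable, so $U\cap\{|y|\le1/2\}$ has finite $h$-volume.

The centre of the Klein coordinates was arbitrary. Finitely many such balls cover $\{r\le\varepsilon\}$ modulo $\Gamma$. On the rest of the core $h=g$, and the core has finite $g$-volume. Hence $\operatorname{vol}_h(U/\Gamma)<\infty$.

### 2.5. The diffeomorphism type

We recall the standard argument that $U/\Gamma\cong M$. Near any point of $\mathbb H^n\setminus U$, take the unit vector field pointing away from a point of $U$. It crosses $\partial C$ strictly outwards, and outside $C$ it strictly increases the distance to $C$. Convex combinations preserve both properties. A partition of unity therefore gives a smooth bounded vector field on $M$ with these properties.

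Since $\partial C/\Gamma$ is compact, the flow identifies a neighbourhood of $M\setminus(U/\Gamma)$ with $Y\times\mathbb R$, for a closed smooth manifold $Y$. In this product, $U/\Gamma$ is the region below the graph of a continuous function. Reparametrizing the flow lines gives the diffeomorphism. Theorem A is proved. ∎

## 3. Proof of Corollary B

The convex hull has nonempty interior exactly when the null lines representing $\Lambda$ span $\mathbb R^{n,1}$. We then say that $\Lambda$ *spans*.

We use stability of convex cocompact groups: sufficiently small deformations are faithful and convex cocompact, with diffeomorphic quotient. This follows from the Ehresmann–Thurston theorem [CEG], applied to a compact strictly convex neighbourhood of the core. Spanning also persists, because it is witnessed by finitely many attracting fixed points.

Let $N=\mathbb H^m/\Gamma_0$ be orientable and convex cocompact, possibly closed. Suppose it contains a closed, connected, embedded, two-sided, nonseparating totally geodesic hypersurface $S$. Let $\Gamma_0$ act on $\mathbb R^{m,1}\oplus\mathbb R^k$, trivially on the second summand. Then $\mathbb H^{m+k}/\Gamma_0\cong N\times\mathbb R^k$. We deform this action by Thurston's bending construction.

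The group $\Gamma_0$ is an HNN extension of $\Gamma_1=\pi_1(N\setminus S)$, with a stable letter $t$ conjugating $\pi_1S\subset\Gamma_1$ to a second copy in $\Gamma_1$. The limit set of $\Gamma_1$ spans $\mathbb R^{m,1}$, since it contains the ideal boundaries of two distinct hyperplanes.

Let $\nu$ be the unit normal to the hyperplane preserved by $\pi_1S$. This subgroup acts trivially on $E=\mathbb R\nu\oplus\mathbb R^k$. Choose a skew-symmetric operator $J$ on $E$ with cyclic vector $\nu$. For example, take a tridiagonal matrix with nonzero superdiagonal entries, in an orthonormal basis starting with $\nu$. Extend $J$ by zero on $E^\perp$. Since $e^{sJ}$ centralizes $\pi_1S$, the formulas
$$\rho_s|_{\Gamma_1}=\mathrm{id},\qquad \rho_s(t)=te^{sJ}$$
define representations of $\Gamma_0$.

For small $s\ne0$, let $V$ be the span of the limit set of $\rho_s$. It contains $\mathbb R^{m,1}$, so it is $t$-invariant. It is also $\rho_s(t)$-invariant, hence invariant under $e^{sJ}$ and under $J$. As $\nu\in V$, it contains $E$. Thus the limit set spans, and Theorem A applies to $N\times\mathbb R^k$.

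This proves item 2. For a handlebody of genus $b\ge2$, take $N$ to be a hyperbolic surface of genus one with $b-1$ funnels, and take $k=n-2$. This proves item 1.

Now consider a connected sum of manifolds $Y_i$ as in the statement. If all are $S^1\times S^{n-2}$, use a handlebody. Otherwise, realize each $Y_i$ as a conformal boundary component of a hyperbolic $n$-manifold. In the three cases use, respectively, $dt^2+e^{2t}g_{Y_i}$, $dt^2+\cosh^2t\,g_{Y_i}$, and the quotient of $\mathbb H^n$ by a translation.

Remove small disjoint half-spaces at these boundary components and glue along the resulting hyperplanes. This is Klein combination [Ma]. It gives a geometrically finite manifold whose cusps all have full rank, so the core has finite volume and compact boundary. One end has the given connected sum as its cross section.

If some $Y_i$ is hyperbolic, the limit set contains a round $(n-2)$-sphere and a point off it. If some $Y_i$ is flat, it contains an orbit of a cocompact Euclidean group in $\mathbb R^{n-1}$. In either case it spans, and Theorem A applies. ∎

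## 4. Proof of Theorem C

Keep the notation of Section 2. The manifold $X=(U,h)$ is a Hadamard manifold.

### 4.1. A criterion for having an axis

**Lemma 3.** *If $\gamma\in\Gamma$ is loxodromic and its hyperbolic axis lies in $U$, then $\gamma$ has an axis in $X$.*

*Proof.* For a nonzero future causal vector $\xi$, put $a_\xi=-\langle\Phi,\xi\rangle$. Along a nonconstant $h$-geodesic $x(t)$, we have $\Phi''=\kappa x$, where $\kappa=g(Bx',x')>0$. Hence $a_\xi$ is strictly convex on $X$.

Choose future null vectors $\xi_\pm$ with $\gamma\xi_\pm=e^{\pm\tau}\xi_\pm$, where $\tau>0$, and with $\langle\xi_+,\xi_-\rangle=-1$. Write $a_\pm=a_{\xi_\pm}$. These functions are nonnegative by (2). They have no critical points, because $\xi_\pm$ is never proportional to the normal $x$. So they are positive. By equivariance,
$$a_\pm(\gamma x)=e^{\mp\tau}a_\pm(x).$$
The orthogonal complement of $\operatorname{span}(\xi_+,\xi_-)$ is positive definite. Decomposing $d\Phi(T)$ accordingly gives, for every $h$-unit vector $T$,
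$$-2\,da_+(T)\,da_-(T)\le1.\tag{5}$$

The point $(\xi_++\xi_-)/\sqrt2$ lies on the hyperbolic axis, hence in $U$. It is a critical point of the strictly convex function $a_++a_-$, which is therefore proper. Put $\varphi=a_+a_-$, a $\gamma$-invariant function. A power of $\gamma$ moves any point into $\{1\le a_+/a_-\le e^{2\tau}\}$. Thus each set $\{\varphi\le c\}$ is compact modulo $\langle\gamma\rangle$.

Let $d_\gamma(x)=d_h(x,\gamma x)$. Fix $x_0\in X$ and choose
$$k=\frac{1-e^{-\tau}}{d_\gamma(x_0)},\qquad c>\max\Big\{\varphi(x_0),\frac1{2k^2}\Big\}.$$
Let $x$ minimize $d_\gamma$ on $\{\varphi\le c\}$, and suppose $\varphi(x)=c$.

Let $T_{\rm out}$ be the initial unit tangent of the $h$-geodesic $[x,\gamma x]$. Let $T_{\rm in}$ be the terminal unit tangent of $[\gamma^{-1}x,x]$. Both segments have length at most $d_\gamma(x_0)$, so convexity of $a_\pm$ gives
$$d\log a_+(T_{\rm out})\le-k,\qquad d\log a_-(T_{\rm in})\ge k.$$
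By (5), every unit vector $T$ at $x$ satisfies $-d\log a_+(T)\,d\log a_-(T)\le1/(2c)<k^2$. Hence
$$d\log a_-(T_{\rm out})<k,\qquad d\log a_+(T_{\rm in})>-k.$$
It follows that $d\varphi(T_{\rm out})<0<d\varphi(T_{\rm in})$.

By the first variation formula, the $h$-gradient of $d_\gamma$ at $x$ is $T_{\rm in}-T_{\rm out}$. Moving in the nonzero direction $T_{\rm out}-T_{\rm in}$ decreases both $\varphi$ and $d_\gamma$. This contradicts the choice of $x$.

So $\varphi(x)<c$, and $x$ is a local minimum of the convex function $d_\gamma$. It is then a global minimum, and $\gamma$ has an axis. ∎

**Lemma 4.** *If a loxodromic $\gamma\in\Gamma$ fixes no nonzero vector of $\mathbb R^{n,1}$, then its hyperbolic axis lies in $U$.*

*Proof.* The axis lies in $C$. If it meets $\partial C$, it lies in a support hyperplane $\{\ell_v=0\}$ with $v\in D$. Then $v$ belongs to the Euclidean space $\operatorname{span}(\xi_+,\xi_-)^\perp$, on which $\gamma$ acts orthogonally.

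Average $v$ over the closure of the group generated by this orthogonal map. The orbit lies in $D$, so the average $\bar v$ satisfies $\langle x,\bar v\rangle>0$ for $x\in U$. Thus $\bar v$ is a nonzero fixed vector. ∎

### 4.2. Generic representations

Let $n\ge3$ be odd and let $\pi=\pi_1M$, a free group or a closed surface group. Put $G=\operatorname{Spin}(n+1,\mathbb C)$ and $R=\operatorname{Hom}(\pi,G)$. We use the following facts.

* Every nontrivial word map on a connected semisimple algebraic group is dominant [Bor].
* The group $\pi$ is residually free [Bau].
* The variety $R$ is irreducible [Li], and it is smooth at representations with finite centralizer [Go]. For free groups both statements are immediate.

For $\gamma\ne1$, define the regular function $f_\gamma(\rho)=\det(\rho(\gamma)-I)$ on $R$, using the action of $G$ on $\mathbb C^{n+1}$. Since $n+1$ is even, $\operatorname{SO}(n+1,\mathbb C)$ contains $-I$, which has no eigenvalue $1$. By the first two facts, $f_\gamma$ is not identically zero.

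Take the representation $\rho_s$ from Section 3, with $m=2$. The Fuchsian representation $\rho_0$ lifts to $\operatorname{SL}_2(\mathbb R)$, so $\rho_0$, and by continuity $\rho_s$, lift to $G$.

An isometry centralizing $\rho_s$ fixes the limit set pointwise. It then fixes pointwise every ideal triangle with vertices in the limit set, and these triangles span $\mathbb R^{n,1}$. So it is the identity. Hence the lift of $\rho_s$ has finite centralizer and is a smooth point of $R$.

The nearby representations into $\operatorname{Spin}(n,1)$ therefore form a real analytic manifold in which every nonempty open set is Zariski dense in $R$. The zero set of each $f_\gamma$ is nowhere dense in this manifold. By Baire's theorem, there is a representation arbitrarily close to $\rho_s$ at which no $f_\gamma$ with $\gamma\neq1$ vanishes.

This representation is convex cocompact, its limit set spans, and its quotient is diffeomorphic to $M$. Theorem A and Lemmas 3 and 4 give the first assertion of Theorem C.

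### 4.3. Failure of visibility

Now let $M$ be a handlebody, with the metric just obtained. The hypersurface $\Phi(U)$ is a spacelike graph over $\mathbb R^n$. Apply Jensen's inequality to the length of the part of this graph lying over a straight segment. This gives
$$d_h(x,x')^2\le\langle\Phi(x)-\Phi(x'),\Phi(x)-\Phi(x')\rangle.\tag{6}$$

Let $\mathcal S\subset D$ be the set of vectors whose hyperplanes meet $C$. Nearest-point projection gives a continuous map from the boundary of the 1-neighbourhood of $C$ onto $\mathcal S$. That boundary is homeomorphic to $S^{n-1}\setminus\Lambda$, which is connected because $\Lambda$ is a Cantor set. So $\mathcal S$ is connected.

For $v=(v_0,\bar v)\in\mathcal S$ we have $H(-\bar v)=-v_0$. Put $x_v(t)=P^{-1}(-t\bar v)$ for $t\ge0$, and put $o=P^{-1}(0)$. By (4), $H(P)\le\Phi_0\le H(P)+1$. Therefore
$$\Phi(x_v(t))=-tv+O(1).$$
Inequality (6) and the 1-Lipschitz function $\psi$ now give
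$$d_h(o,x_v(t))=t+O(1),\qquad d_h(x_v(s),x_v(t))\le|t-s|+O(1).$$
For large $s\le t$, the Euclidean comparison angle at $o$ between $x_v(s)$ and $x_v(t)$ is thus $O(s^{-1/2})$. By CAT(0) comparison, there is a unit-speed ray $\sigma_v$ from $o$ with $d_h(x_v(t),\sigma_v(t))=O(\sqrt t)$.

By (6), the map $v\mapsto\sigma_v(\infty)$ is $\Gamma$-equivariant, and
$$\lim_{t\to\infty}t^{-2}\,d_h(\sigma_v(t),\sigma_{v'}(t))^2\le\langle v-v',v-v'\rangle.$$
In a visibility manifold, the left side equals $4$ for distinct rays. If $X$ were a visibility manifold, the map would be locally constant, hence constant. Then $\Gamma$ would fix a point at infinity.

But in a discrete group of isometries of a visibility manifold, axial elements with one common fixed point at infinity have the same pair of endpoints [EO, §6]. Since $K<0$, they have the same axis. This would make $\Gamma$ cyclic, a contradiction. ∎

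## 5. Proof of Theorem D

Clearly (b) implies (a).

### 5.1. (a) implies (c)

The universal cover is $\mathbb R^3$, so $W$ is irreducible. The fundamental group of a complete, finite-volume manifold with $K<0$ contains a nonabelian free group [Bal, §III.3]. So it is not virtually abelian.

Suppose $a,b$ generate a subgroup $\mathbb Z^2$. The sum $d_a+d_b$ of their displacement functions is convex and $\mathbb Z^2$-invariant. Since $K<0$, the function $d_a$ is strictly convex along every geodesic other than the axis of $a$, if it has one. A nonempty minimum set of $d_a+d_b$ would therefore be a point or lie in one geodesic. The group $\mathbb Z^2$ cannot act freely and properly by isometries on such a set. So the infimum is not attained.

Let $x_j$ be a minimizing sequence. Suppose that infinitely many translates $\gamma_jx_j$ lie in one compact set. By discreteness, the pair $(\gamma_ja\gamma_j^{-1},\gamma_jb\gamma_j^{-1})$ is constant along a subsequence. The infimum is then attained, a contradiction. So the images of the $x_j$ leave every compact subset of $\operatorname{int}W$.

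Coning off the geodesic quadrilateral with vertices $x_j,ax_j,abx_j,bx_j$ gives a map of a torus representing $\langle a,b\rangle$. Its image has diameter bounded independently of $j$. By completeness, for large $j$ it lies in a collar of one boundary component. The fundamental group of that component contains $\mathbb Z^2$, so the component is a torus. This proves (c).

### 5.2. A metric with periodic ends

Assume (c). By Thurston's hyperbolization theorem, $\operatorname{int}W$ has a geometrically finite hyperbolic metric. If $\partial W$ consists of tori, this metric has finite volume and (b) holds. Otherwise, let $S$ be the union of the boundary components of genus at least two.

We use three known results.

* **Lecuire [Le].** Consider the measured laminations $\lambda$ on $S$ for which $i(\lambda,\partial E)$ has a positive lower bound over all essential discs and annuli $E\subset W$. They form a nonempty open set. Weighted multicurves are dense, so some pants decomposition of $S$ essentially meets the boundary of every such $E$.
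* **Thurston [Ka, Theorem 1.43].** Given such a pants decomposition, there is a geometrically finite hyperbolic structure whose parabolic locus consists of its curves and the boundary tori. The convex core has finite volume and is bounded by totally geodesic thrice-punctured spheres.
* **The Gromov–Thurston $2\pi$ construction [BH].** Suppose a slope on the boundary of a rank-two cusp neighbourhood has length greater than $2\pi$. Then the neighbourhood can be replaced by a negatively curved solid torus with that meridian, without changing the metric near its boundary.

The gluing and filling below follow a standard method; compare [BD].

Choose a pants decomposition $\alpha$ as in the first item. Choose a second one, $\beta$, with no curve isotopic to a curve of $\alpha$. Apply Thurston's theorem to $(W,\alpha)$, and to each component of $S\times[0,1]$ with the curves $\alpha\times\{0\}$ and $\beta\times\{1\}$.

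Identify $\operatorname{int}W$ with $W\cup(S\times[0,\infty))$ minus the boundary tori. Let $\mathcal L$ be the link consisting of $\alpha\times\{j\}$ for even $j\ge0$ and $\beta\times\{j\}$ for odd $j$. Thrice-punctured spheres are rigid. We may therefore glue the core for $W$ to an alternating sequence of copies of the product core and its mirror image.

In one case the core for $W$ degenerates to a thrice-punctured sphere, namely when $W$ is a thickened pair of pants with $\alpha$ its three boundary curves. We then glue the two corresponding sides of the first product core to each other.

In all cases we obtain a complete hyperbolic metric on $\operatorname{int}W\setminus\mathcal L$, periodic under the shift by $2$ on the product part. Each component of $\mathcal L$ gives a rank-two cusp. Let $\mu$ be its meridian and $\lambda$ its longitude in the level surface.

Choose small disjoint cusp neighbourhoods periodically. They have finitely many marked isometry types. So for one large integer $m$, all the slopes $\mu+m\lambda$ have length greater than $2\pi$. Fill these slopes periodically by the $2\pi$ construction.

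Topologically, the fillings cut along the surfaces $S\times\{j\}$ and reglue by products of Dehn twists. Attaching successive copies of $S\times[0,1]$ by diffeomorphisms only adds an open collar. So the filled manifold is again $\operatorname{int}W$.

It now has a complete metric $g_1$ with $K\le-\kappa^2$ for some $\kappa>0$. Each end is either a finite-volume torus cusp or is isometric to an end of an infinite cyclic cover of a closed Riemannian manifold.

### 5.3. Shrinking the ends

This step is the argument of Hamenstädt and Nguyễn Phan [NP]. Choose a smooth function $f\ge0$ that vanishes far out in the torus cusps and increases by one under the period far out in each other end. Then $|df|$ and $|\operatorname{Hess}f|$ are bounded. The sets $\{j\le f\le j+1\}$ have uniformly bounded $g_1$-volume.

For a large constant $A$, put
$$\hat g=(A+f)^{-2}g_1.$$
The gradient and Hessian of $\log(A+f)$ are $O(1/A)$. The conformal change formula gives
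$$K_{\hat g}=(A+f)^2\big(K_{g_1}+O(1/A)\big)\le-1$$
when $A$ is large. The volume is at most a constant times $\sum_{j\ge0}(A+j)^{-3}$, so it is finite.

The function $\log(A+f)$ is Lipschitz for $\hat g$. Hence $f$ is bounded on any path of finite $\hat g$-length, and such a path has finite $g_1$-length. So $\hat g$ is complete. This proves (b).

Finally, suppose $\partial W$ contains no torus. Then $f$ is proper, and $g_1$ has injectivity radius bounded below. Since $K_{g_1}\le-\kappa^2$, each nontrivial free homotopy class contains a closed $g_1$-geodesic $\sigma$.

Fix $L$. Consider a loop in this class with $\hat g$-length at most $L$, and let $T$ be the maximum of $A+f$ on it. Because $\log(A+f)$ is Lipschitz, $A+f\gtrsim T$ along the whole loop. For large $T$, the loop therefore stays at $g_1$-distance at least $cT$ from $\sigma$, with $c>0$ independent of the loop.

Nearest-point projection to the axis in the universal cover shows that its $g_1$-length is at least $\cosh(\kappa cT)\,\mathrm{length}(\sigma)$. But its $g_1$-length is at most $LT$. Thus $T$ is bounded.

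So loops of bounded $\hat g$-length in the class stay in a compact set, and the class contains a shortest loop. Every nontrivial deck transformation therefore has an axis. ∎

## References

[AN] G. Avramidi, T. T. Nguyễn Phan, *Half dimensional collapse of ends of manifolds of nonpositive curvature*, Geom. Funct. Anal. 29 (2019); arXiv:1608.02185.

[ANW] G. Avramidi, T. T. Nguyễn Phan, Y. Wu, *Fundamental groups of finite volume, bounded negatively curved 4-manifolds are not 3-manifold groups*, arXiv:1309.0043.

[Bal] W. Ballmann, *Lectures on Spaces of Nonpositive Curvature*, Birkhäuser, 1995.

[Bau] G. Baumslag, *On generalised free products*, Math. Z. 78 (1962).

[Be1] I. Belegradek, *An assortment of negatively curved ends*, J. Topol. Anal. 5 (2013).

[Be2] I. Belegradek, *Topology of open nonpositively curved manifolds*, arXiv:1306.1256.

[BH] S. Bleiler, C. Hodgson, *Spherical space forms and Dehn filling*, Topology 35 (1996).

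[Bon] F. Bonsante, *Flat spacetimes with compact hyperbolic Cauchy surfaces*, J. Differential Geom. 69 (2005).

[Bor] A. Borel, *On free subgroups of semi-simple groups*, Enseign. Math. 29 (1983).

[BD] J. Brock, N. Dunfield, *Injectivity radii of hyperbolic integer homology 3-spheres*, Geom. Topol. 19 (2015).

[CEG] R. Canary, D. Epstein, P. Green, *Notes on notes of Thurston*, in London Math. Soc. Lecture Note Ser. 111 (1987).

[CDM] R. Charney, M. Davis, G. Moussong, *Nonpositively curved, piecewise Euclidean structures on hyperbolic manifolds*, Michigan Math. J. 44 (1997).

[EO] P. Eberlein, B. O'Neill, *Visibility manifolds*, Pacific J. Math. 46 (1973).

[FS] K. Fujiwara, T. Shioya, *Graph manifolds as ends of negatively curved Riemannian manifolds*, Geom. Topol. 24 (2020).

[Go] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).

[Ka] M. Kapovich, *Hyperbolic Manifolds and Discrete Groups*, Birkhäuser, 2001.

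[Le] C. Lecuire, *An extension of the Masur domain*, in *Spaces of Kleinian Groups*, Cambridge Univ. Press, 2006; arXiv:1901.03503.

[Li] J. Li, *The space of surface group representations*, Manuscripta Math. 78 (1993).

[Ma] B. Maskit, *Kleinian Groups*, Springer, 1988.

[NP] T. T. Nguyễn Phan, *On finite volume, negatively curved manifolds*, arXiv:1110.4087.

[On] P. Ontaneda, *Riemannian hyperbolization*, Publ. Math. IHÉS 131 (2020).
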